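\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Alg}{\mathcal A\mathit{lg}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Kuhn's splitting theorem]{The exponential law, and Kuhn's splitting theorem for the periodic homology of infinite loopspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\PP X$ be the free commutative ring spectrum on a spectrum $X$. Kuhn defined a natural algebra map
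$$ s_n(X): L_{T(n)}\PP X \ra L_{T(n)}\Sinfty(\Oinfty X)_+ $$
and proved that it becomes an equivalence after Andr\'e--Quillen completion. His proof, like its later versions, rests on identifying the layers of the Andr\'e--Quillen tower of an augmented algebra with extended powers of its topological Andr\'e--Quillen homology.

We give a short proof that does without this identification. Both sides of $s_n$ take sums to tensor products, and they have the same linear part. We show that their Goodwillie towers then agree, by the induction which shows that a power series with $E(x+y)=E(x)E(y)$ and $E(0)=1$ is determined by $E'(0)$. From Goodwillie calculus we use only the construction of the functors $P_r$ and their universal property.
\end{abstract}

\maketitle

\section{Introduction}

The functor $\Oinfty$ from spectra to spaces does not preserve homology isomorphisms, so the homology of $\Oinfty X$ is hard to read off from that of $X$. For periodic homology theories, N.~Kuhn \cite{kuhn} found a large part of it that depends only on the localization of $X$.

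Fix a prime $p$ and $n \geq 1$. Let $L$ be localization with respect to $T(n)$, the telescope of a $v_n$--self map of a finite type $n$ complex. Let $D_iX = (X^{\wedge i})_{h\Sigma_i}$, so that the free commutative ring spectrum on $X$ is $\PP X = \bigvee_{i \geq 0} D_iX$. The main theorem of \cite{kuhn} says that a natural map
$$ s_n(X): L\PP X \ra L\Sinfty(\Oinfty X)_+ $$
is an equivalence after completion at the augmentation ideal. It follows that the canonical map $L\PP X \ra \prod_i LD_iX$ factors multiplicatively through $s_n(X)$. This is the source of Kuhn's embedding of $K(n)_*(\PP X)$ in $K(n)_*(\Oinfty X)$.

The completion is the limit of a tower, and $s_n(X)$ is an equivalence on the first stage almost by construction. The work lies in passing to the higher stages. Kuhn does this by calculating all the layers of the tower of an arbitrary augmented algebra, using Goodwillie's classification of homogeneous functors. The layers can also be calculated with bar constructions \cite{minasian1, hh, kp} or with filtered algebras \cite{bm, antieau}.

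We show that this calculation can be skipped. Our model is the following argument. Suppose that $f$ and $g$ are rational power series with no constant term and the same linear term, and that $1+f$ and $1+g$ both satisfy the exponential law $E(x+y) = E(x)E(y)$. Then $c = f-g$ satisfies
\begin{equation} \label{series}
c(x+y) - c(x) - c(y) = c(x)g(y) + f(x)c(y).
\end{equation}
If $c$ vanishes through degree $r-1$, the right side vanishes through degree $r$. So the $r^{th}$ Taylor polynomial of $c$ is additive, hence linear, hence zero.

With cofibers in place of differences, each step is valid for functors. This proves Kuhn's theorem in full: for all spectra, naturally, and multiplicatively.

The theorem, the definition of $s_n$, and the treatment of the first stage are Kuhn's. What is offered here is the passage to the higher stages. The analogy between such functors and exponential functions is not new; see, for example, Minasian's study of functional equations \cite{minasian2}. Appendix~\ref{comparison} compares the proofs and gives further credits.

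\section{Main results}

We work with $\infty$--categories, so all limits and colimits are homotopy limits and colimits. A functor is {\em reduced} if it takes $0$ to $0$.

\subsection{Augmented algebras and their completions}

Let $\M$ be the category of $T(n)$--local spectra. It is stable and presentable, with sum $\oplus$ and with a tensor product $V \otimes W = L(V \wedge W)$ that preserves colimits in each variable. As a functor from spectra to $\M$, $L$ is symmetric monoidal and preserves colimits.

Let $\Alg$ be the category of commutative algebras in $\M$ augmented over the unit $LS$. For $A \in \Alg$, let $IA$ be the fiber of the augmentation. The functor $I: \Alg \ra \M$ has a left adjoint, which takes $LX$ to $L\PP X$. The unit of this adjunction is the inclusion of the first summand,
$$ \iota: LX \ra I(L\PP X) = \bigoplus_{i \geq 1} LD_iX. $$
A second object of $\Alg$ is $L\Sinfty(\Oinfty X)_+$, whose augmentation ideal is $L\Sinfty\Oinfty X$.

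The {\em Andr\'e--Quillen tower} of $A$ is the Goodwillie tower of the identity functor of $\Alg$, evaluated at $A$. The {\em completion} of $A$ is
$$ \widehat{A} = \lim_r \, (P_r\id)(A), $$
and it receives a natural algebra map $e: A \ra \widehat A$. Remark~\ref{same tower} checks that this is the $L_{T(n)}$--completion of \cite{kuhn}.

\subsection{The main theorem}

The definition of $s_n$ requires the Bousfield--Kuhn functor \cite{kuhn89, bousfield}, \cite[Thm.~1.1]{guide}. This is a functor $\Phi_n$ from based spaces to $\M$, with a natural equivalence $\Phi_n \Oinfty X \simeq LX$. We use no other property of it.

Let $\eta(Z): Z \ra \Oinfty\Sinfty Z$ and $\epsilon(X): \Sinfty \Oinfty X \ra X$ be the unit and counit, and let
$$ \eta_n(X) = \Phi_n(\eta(\Oinfty X)): LX \ra L\Sinfty\Oinfty X. $$
Since $\Oinfty\epsilon(X) \circ \eta(\Oinfty X) \simeq \id$, there is a natural homotopy
\begin{equation} \label{section}
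L\epsilon(X) \circ \eta_n(X) \simeq \id_{LX}.
\end{equation}
Kuhn's map $s_n(X): L\PP X \ra L\Sinfty(\Oinfty X)_+$ is the map in $\Alg$ adjoint to $\eta_n(X)$. Thus $I(s_n) \circ \iota \simeq \eta_n$.

\begin{thm}[{Kuhn \cite[Thm.~2.5]{kuhn}}] \label{main}
For every spectrum $X$, $s_n(X)$ induces an equivalence of Andr\'e--Quillen towers, and hence of completions. Consequently there is a natural commutative diagram in $\Alg$
\begin{equation*}
\xymatrix{
L\PP X \ar[rr]^-{e} \ar[dr]_{s_n(X)} & & \widehat{L\PP X}. \\
 & L\Sinfty(\Oinfty X)_+ \ar[ur]_{t_n(X)} &
}
\end{equation*}
As a map of spectra, $e$ is the canonical map $L(\bigvee_{i \geq 0} D_iX) \ra \prod_{i \geq 0} LD_iX$.
\end{thm}

The power series argument of the introduction becomes the next proposition.

\begin{prop} \label{key}
Let $\C$ be a pointed category with all colimits, and let $\alpha: G \ra F$ be a natural transformation between colimit preserving functors $\C \ra \Alg$. If $P_1(I\alpha): P_1(IG) \ra P_1(IF)$ is an equivalence, then so is $P_r(I\alpha)$ for all $r$.
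\end{prop}

\subsection{Organization of the paper}

Section~\ref{towers} lists the standard facts that we use, proves Proposition~\ref{key}, and describes the completion of a free algebra. Theorem~\ref{main} is deduced in \S\ref{proof}. The proof does not depend on Appendix~\ref{comparison}.

\section{Goodwillie towers and the exponential law} \label{towers}

\subsection{Commutative algebras}

We use three standard facts. For the first two, see \cite[\S\S 3.2.2--3.2.4]{ha}.

\medskip

\noindent (A1) $\Alg$ is pointed and has all limits and colimits. The functor $I$ detects equivalences, and it preserves limits and sifted colimits. (Sifted colimits include filtered colimits and geometric realizations.)

\medskip

\noindent (A2) The coproduct in $\Alg$ is $A \otimes B$. Since $A \simeq LS \oplus IA$, the cofiber of $IA \oplus IB \ra I(A \otimes B)$ is naturally $IA \otimes IB$.

\medskip

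\noindent (A3) The functor $X \mapsto L\Sinfty(\Oinfty X)_+$, from connective spectra to $\Alg$, preserves colimits. Indeed, as a functor to commutative ring spectra, $\Sinfty(\Oinfty X)_+$ is left adjoint to $gl_1$ \cite[\S 5]{abghr}. Localization of commutative ring spectra is also a left adjoint, and colimits in $\Alg$ are computed by forgetting the augmentation.

\subsection{The functors $P_r$}

Let $\C$ be a pointed category with all colimits. Let $\E$ be a category with finite limits and sequential colimits that commute with each other, such as spectra, $\M$, or, by (A1), $\Alg$.

A cube in $\C$ is {\em strongly cocartesian} if its 2--dimensional faces are pushouts. A functor $h: \C \ra \E$ is {\em $r$--excisive} if it takes strongly cocartesian $(r+1)$--cubes to cartesian cubes. For a finite set $U$, let $X * U$ be the cofiber of the fold map $\bigvee_U X \ra X$, and put
\begin{equation} \label{formula}
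T_rh(X) = \lim_{\emptyset \neq U \subseteq \{0, \dots, r\}} h(X * U), \qquad P_rh = \colim_k \, T_r^k h.
\end{equation}
Goodwillie's basic theorem says that $P_rh$ is $r$--excisive, and that $e_r: h \ra P_rh$ is the universal map from $h$ to an $r$--excisive functor. These functors form a tower under $h$. See \cite[\S 1]{goodwillie}, or \cite[\S 6.1.1]{ha} for this generality.

Note that $P_0h$ is constant with value $h(0)$, that $(P_rh)(0) \simeq h(0)$, and that $P_1h \simeq \colim_k \Omega^k h \Sigma^k$ if $h$ is reduced. We record three immediate consequences of the construction and the universal property.

\medskip

\noindent (P1) If $J$ preserves finite colimits, and $K$ preserves finite limits and sequential colimits, then $P_r(KhJ) \simeq K(P_rh)J$ under $KhJ$, naturally in $K$, $h$ and $J$. This is visible in (\ref{formula}).

\medskip

\noindent (P2) Let $\E = \M$. Then $h \mapsto P_rh$ preserves colimits of functors. Also, if $h$ preserves sifted colimits, so does $P_rh$. Both claims follow from (\ref{formula}), because $X \mapsto X * U$ preserves colimits, and finite limits in $\M$ commute with all colimits.

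\medskip

\noindent (P3) Let $\E = \M$. If $e_r: h \ra P_rh$ is null, then $P_rh \simeq 0$. For the identity and the zero map of $P_rh$ agree after composition with $e_r$, and so they agree by the universal property.

\medskip

A case of (P1) is that, if $F: \C \ra \Alg$ preserves colimits, then
\begin{equation} \label{transport}
I\big((P_r\id)(FX)\big) \simeq P_r(IF)(X),
\end{equation}
naturally in $F$ and $X$.

\begin{rem} \label{same tower}
Kuhn \cite[\S 3.5]{kuhn} forms the tower of the identity on the category $\Alg'$ of all augmented commutative $LS$--algebras, local or not, and then applies $L$ to each stage. The functor $L: \Alg' \ra \Alg$ preserves colimits and finite limits, so (P1) gives
$$ L \circ P_r(\id_{\Alg'}) \simeq P_r(L) \simeq P_r(\id_{\Alg}) \circ L. $$
Thus his tower and completion agree with ours.
\end{rem}

\subsection{The order of vanishing of a product}

For $h,k: \C \ra \M$, define $h \boxtimes k: \C \times \C \ra \M$ by $(h \boxtimes k)(X,Y) = h(X) \otimes k(Y)$. When we apply $P_r$ to a functor on $\C \times \C$, we regard $\C \times \C$ as a single category. This corresponds to truncating a power series in two variables by total degree.

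\begin{lem} \label{product}
Let $r \geq 1$. If $P_{r-1}h \simeq 0$ and $k$ is reduced, then $P_r(h \boxtimes k) \simeq 0$, and likewise $P_r(k \boxtimes h) \simeq 0$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $N = P_r(h \boxtimes k)$. Applying (P1) with $J(X) = (X,0)$ shows that $N(X,0) \simeq 0$ for all $X$.

Let $\mathcal X$ be a strongly cocartesian $r$--cube in $\C$, and let $Y \in \C$. The map $(\mathcal X, Y) \ra (\mathcal X, 0)$ is a strongly cocartesian $(r+1)$--cube in $\C \times \C$, so $N(\mathcal X, Y) \ra N(\mathcal X, 0)$ is a cartesian $(r+1)$--cube. As $N(\mathcal X,0) \simeq 0$, the $r$--cube $N(\mathcal X, Y)$ is cartesian. Thus $N$ is $(r-1)$--excisive in its first variable.

Now apply $P_{r-1}$ in the first variable to $e_r: h \boxtimes k \ra N$. The target is unchanged. By (P1), the source becomes $(P_{r-1}h) \boxtimes k \simeq 0$. So $e_r$ factors through $0$, and $N \simeq 0$ by (P3).
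\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Let $g = IG$ and $f = IF$, and let $c$ be the cofiber of $I\alpha: g \ra f$. By (A1), these three functors are reduced and preserve sifted colimits. In view of (P2), we are given that $P_1c \simeq 0$, and we must show that $P_rc \simeq 0$ for $r \geq 2$.

For $h: \C \ra \M$, let $\delta h(X,Y)$ be the cofiber of $h(X) \oplus h(Y) \ra h(X \vee Y)$. The two projections and the coproduct are colimit preserving functors $\C \times \C \ra \C$, so $P_r(\delta h) \simeq \delta(P_rh)$ by (P1) and (P2).

Since $G$ and $F$ preserve coproducts, (A2) identifies the map $\delta g \ra \delta f$ with $I\alpha \boxtimes I\alpha$. Factoring this as $g \boxtimes g \ra f \boxtimes g \ra f \boxtimes f$, and taking cofibers, gives the analogue of (\ref{series}): a cofibration sequence
$$ c \boxtimes g \ra \delta c \ra f \boxtimes c. $$

Assume inductively that $P_{r-1}c \simeq 0$. By Lemma~\ref{product}, $P_r$ kills both ends of this sequence, and so
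$$ \delta(P_rc) \simeq P_r(\delta c) \simeq 0. $$
This says that the reduced functor $P_rc$ preserves finite coproducts. By (P2) it also preserves geometric realizations. It therefore preserves pushouts, since the pushout of $X \leftarrow Z \ra Y$ is the realization of the bar construction $[q] \mapsto X \vee Z^{\vee q} \vee Y$. Pushout squares in $\M$ are cartesian, so $P_rc$ is 1--excisive.

Hence $e_r: c \ra P_rc$ factors through $P_1c \simeq 0$, and $P_rc \simeq 0$ by (P3). \qed

\subsection{The tower of a free algebra}

The next lemma is well known. We include a proof, half of which comes from Lemma~\ref{product}.

\begin{lem} \label{free}
For the functor $X \mapsto I(L\PP X)$, on spectra or on connective spectra, $e_r$ is the projection $\bigoplus_{i \geq 1} LD_iX \ra \bigoplus_{i=1}^r LD_iX$.
\end{lem}

\begin{proof}
Let $h_i(X) = (LX)^{\otimes i}$. By (P2), $P_r$ commutes with sums and homotopy orbits. So it suffices to show that $P_rh_i \simeq 0$ if $i > r$, and that $h_i$ is $r$--excisive if $i \leq r$.

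The first claim holds for $r=0$ because $h_i$ is reduced. It follows for all $r$ by induction, using Lemma~\ref{product} and (P1), because $h_i$ is the restriction of $h_{i-1} \boxtimes h_1$ along the diagonal.

For the second claim, let $\mathcal X$ be a strongly cocartesian cube indexed by the subsets $U \subseteq \{0, \dots, r\}$. Naturally in $U$, $\mathcal X(U)$ is the iterated pushout of the $r+1$ maps $\mathcal X(\emptyset) \ra \mathcal X(U \cap \{u\})$, $0 \leq u \leq r$. So $\mathcal X$ is a colimit of cubes that each vary in at most one direction, and $h_i(\mathcal X)$ is a colimit of cubes that each vary in at most $i$ directions. If $i \leq r$, each of these is constant in some direction, and so is cartesian. A colimit of cartesian cubes in $\M$ is cartesian.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{proof}

The remaining ingredient is the classical linearization of $\Sinfty\Oinfty$.

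\begin{lem} \label{linear}
On connective spectra, $P_1(L\epsilon): P_1(L\Sinfty\Oinfty) \ra P_1(L)$ is an equivalence.
\end{lem}

\begin{proof}
By (P1), it suffices to treat $P_1(\epsilon)$, which at $X$ is the colimit over $k$ of the maps $\Omega^k\epsilon(\Sigma^kX)$. Let $k \geq 2$. The space $\Oinfty\Sigma^kX$ is $(k-1)$--connected, so $\eta(\Oinfty\Sigma^kX)$ is an isomorphism on $\pi_j$ for $j \leq 2k-2$, by the Freudenthal suspension theorem. The same then holds for its left inverse $\Oinfty\epsilon(\Sigma^kX)$, and so for the map of connective spectra $\epsilon(\Sigma^kX)$. Thus $\Omega^k\epsilon(\Sigma^kX)$ is an isomorphism on $\pi_j$ for $j \leq k-2$, and the colimit is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $s_n(X)$ is an equivalence on towers. The connective cover $X\langle -1 \rangle \ra X$ becomes an equivalence after applying $\Oinfty$, and so also after applying $L \simeq \Phi_n\Oinfty$. It thus induces equivalences on the source and target of $s_n$, and we may assume that $X$ is connective.

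Let $\C$ be the category of connective spectra, and let $G(X) = L\PP X$ and $F(X) = L\Sinfty(\Oinfty X)_+$. Both functors $\C \ra \Alg$ preserve colimits: $G$ is a composite of left adjoints, and $F$ is covered by (A3). By (\ref{section}), the composite
$$ LX \xra{\ \iota\ } IG(X) \xra{\ I(s_n)\ } IF(X) \xra{\ L\epsilon\ } LX $$
is naturally the identity. Now $P_1(\iota)$ is an equivalence by Lemma~\ref{free}, and $P_1(L\epsilon)$ is an equivalence by Lemma~\ref{linear}. So $P_1(I(s_n))$ is an equivalence. By Proposition~\ref{key}, so is $P_r(I(s_n))$ for every $r$.

By (\ref{transport}) and (A1), $(P_r\id)(s_n(X))$ is then an equivalence in $\Alg$ for every $r$. So is the limit $\widehat{s_n(X)}$ of these maps.

For any $X$, define $t_n(X)$ to be the natural algebra map
$$ F(X) \xra{\ e\ } \widehat{F(X)} \xra{\ \widehat{s_n(X)}^{-1}\ } \widehat{L\PP X}. $$
Naturality of $e$ gives $e \circ s_n(X) \simeq \widehat{s_n(X)} \circ e$, that is, $t_n(X) \circ s_n(X) \simeq e$.

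Finally, (\ref{transport}) and Lemma~\ref{free} identify the tower under $L\PP X$ with the tower of projections onto $\prod_{i=0}^r LD_iX$. Its limit is the canonical map to $\prod_{i \geq 0} LD_iX$.
\end{proof}

\begin{rem}
Kuhn's $t_n$ is a zig--zag in a model category of $S$--algebras, with $\widehat{s_n}$ as its backward arrow. Weak equivalences are detected in the underlying $\infty$--category, so the theorem as proved here also gives his formulation.
\end{rem}

\appendix

\section{Comparison with other proofs} \label{comparison}

The proofs of Theorem~\ref{main} that we know of, including this one, share the following ingredients: the functor $\Phi_n$ and Goodwillie's construction of $P_r$, both of which are needed to state the theorem; facts like (A1)--(A3); and versions of Lemmas~\ref{free} and \ref{linear}. They differ in how they get beyond the first stage of the tower. The earlier ones all show that the $r^{th}$ layer for an algebra $A$ is $D_r(taq(A))$, where $taq$ is topological Andr\'e--Quillen homology.

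Kuhn \cite[\S 3.6]{kuhn} computes the $r^{th}$ cross effect of the forgetful functor on algebras. He then applies two further theorems of Goodwillie, carried over to algebras: homogeneous functors are classified by symmetric multilinear functors \cite[Thm.~3.5]{goodwillie}, and the multilinear functor of a layer is the multilinearized cross effect \cite[Thm.~6.1]{goodwillie}. In \cite[\S 3.5]{kuhn} he compares the result with localization, using change of rings formulas and a filtration of $taq$ involving partition complexes.

The second route builds a filtration by powers of the augmentation ideal. This is done with bar constructions by Minasian \cite{minasian1}, Harper and Hess \cite{hh}, and Kuhn and Pereira \cite{kp}. The most economical version we know is that of Brantner and Mathew \cite[Construction~5.2]{bm}, who obtain it from a left adjoint into filtered algebras. For a recent use of completion in the $T(n)$--local setting, see Barkan, Heuts and Shi \cite[\S 5.1]{bhs}. To reach Theorem~\ref{main} in this way, one constructs the filtration, computes its associated graded algebra in terms of $taq$, and proves that its quotients form the Goodwillie tower (see \cite[\S 2.7]{kp} or \cite[Lemma~8.3]{antieau}). The last step can be omitted if one is willing to redefine the completion by means of the filtration.

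Here all of these steps are replaced by Lemma~\ref{product} and the induction in Proposition~\ref{key}. These two arguments concern only functors to $\M$ of one or two variables. They involve no filtered or graded algebras, no cross effects beyond the second, and no actions of symmetric groups, and the multiplication enters only through (A2). In exchange, we do not obtain the layers of the tower of a general algebra. Those of $L\Sinfty(\Oinfty X)_+$ come out as a consequence of the theorem.

Kuhn also proved that Goodwillie towers of endofunctors of spectra split $T(n)$--locally \cite{tate}. That result rests on the vanishing of Tate spectra, and concerns the underlying spectra only. We do not use it.

Lemma~\ref{product} is a variant of known results. The cube argument in its proof is of the kind Goodwillie uses to show that cross effects lower degree, and the vanishing claim in the proof of Lemma~\ref{free} is his \cite[\S 3]{goodwillie}. He also observes there that the vanishing of a cross effect lowers the degree of an excisive functor. Much more refined statements about products are the pushout product theorem of Anel, Biedermann, Finster and Joyal \cite{abfj} and the product rule of Blans and Blom \cite{bb}.

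\end{document}
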